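# AN ELEMENTARY PROOF OF THE ASYMPTOTIC EFFICIENCY OF GENERALIZED PROFILING FOR ORDINARY DIFFERENTIAL EQUATIONS

Claude

*Autonomous unpublished manuscript*

Generalized profiling estimates the parameters of an ordinary differential equation (ODE) by fitting curves that are penalized for violating the equation. Qi and Zhao proved that the estimator has the same normal limit as the estimator based on exact solutions, provided that the smoothing parameter $\lambda_n$ grows faster than $n^2$. We give a short proof of their theorem that uses no empirical process theory. Factoring a difference of squares bounds the error of the profiled criterion. One gradient step then shows that the estimator nearly solves the exact likelihood equation. The proof works in every dimension and needs only $\lambda_n/n\to\infty$. A short supplement shows that $\lambda_n\to\infty$ suffices for correctly specified models.

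**1. Introduction.** Fitting an ODE by least squares or maximum likelihood requires a solution of the equation at every trial parameter. Ramsay et al. [13] replaced this solution by a basis expansion that balances fit to the data against the residual of the equation. Qi and Zhao [12] showed that no asymptotic efficiency is lost. Their Theorem 3.3 is the result that we reprove.

The proof in [12] first bounds the distance from the fitted curves to the solutions by $O_p(r_n+\lambda_n^{-1/2})$, where $r_n$ is the approximation error of the basis. It obtains consistency through bracketing numbers. It then applies Theorem 5.23 of van der Vaart [14], which rests on maximal inequalities for empirical processes, to auxiliary estimators restricted to compact sets. A characteristic function argument removes the restriction.

We know of no other proof. Luo and Sang [9] follow a similar route for finite-dimensional equilibrium models, with the same condition $\lambda_n/n^2\to\infty$. Root-$n$ theory for other estimators was developed by Xue, Miao and Wu [16] for numerical solvers, by Gugushvili and Klaassen [6] for two-step smoothing, by Brunel and Clairon [2] for linear tracking, and by Atchadé and Mukherjee [1] for debiased neural networks.

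Our proof rests on two observations.

(1) Let $\hat\rho$ and $s$ be the $L^2$ norms of the residuals of the fitted curve and of the best approximation to the solution. Comparing the two curves gives $\lambda_n(\hat\rho^2-s^2)\le B_n(\hat\rho+s)$ with $B_n=O_p(1)$. Cancelling the common factor leaves $\hat\rho\le s+B_n/\lambda_n$.

(2) The estimator therefore minimizes the exact criterion up to $o_p(1/n)$. The gradient of that criterion at the estimator must be $o_p(n^{-1/2})$, since otherwise one gradient step would lower it too much. The classical linearization of the likelihood equation now applies.

From [12] we keep the plan of comparing the profiled criterion with the exact one, the choice of comparison curve, and the use of Gronwall's inequality up to an exit time. The other ingredients are classical. Lemma 1 is an exact penalty inequality (see Burke [3]), and the order $1/\lambda$ for quadratic penalties is known from Polyak [11]. The gradient step is the descent inequality of smooth optimization (see Nesterov [10]). The consistency argument follows Wald [15], and the linearization follows Cramér [4]. Beyond calculus, we use only Gronwall's inequality, smooth dependence of solutions on parameters, the law of large numbers and the central limit theorem.

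We now fix the model. Let $\Theta\subset\mathbb R^d$ and $\Gamma\subset\mathbb R^k$ be open. For $\alpha=(\theta,u^0)\in\mathcal A=\Theta\times\Gamma$, let $\mathbf u_\alpha$ solve

$$\dot{\mathbf u}(t)=f(\mathbf u(t),t,\theta),\qquad \mathbf u(0)=u^0,\qquad 0\le t\le T. \tag{1.1}$$

The observations $(Y_i,T_i)$ are i.i.d., with $T_i\in[0,T]$. Given a loss $g\ge0$, set

$$\ell_n(\mathbf u)=\frac1n\sum_{i=1}^n g(Y_i,\mathbf u(T_i)),\qquad L_n(\alpha)=\ell_n(\mathbf u_\alpha),\qquad L(\alpha)=EL_n(\alpha).$$

The loss may ignore some coordinates of the state, so partially observed systems are included. We write $g'$ and $g''$ for its gradient and Hessian in the state, and $\nabla$ for differentiation in $\alpha$. The norms $\|\cdot\|_\infty$ and $\|\cdot\|_2$ are the uniform and $L^2$ norms on $[0,T]$.

A curve $\mathbf u\in C^1([0,T];\mathbb R^k)$ is *$\alpha$-admissible* if $\mathbf u(0)=u^0$. The size of its residual is

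$$\rho_\alpha(\mathbf u)=\|\dot{\mathbf u}-f(\mathbf u,\cdot,\theta)\|_2 .$$

In the notation of [12], $k=2$, $\mathbf u=(\mathbf x,\mathbf z)$, $\alpha=\theta^*$, $\ell_n=-H_n$, $L=-M$ and $\rho_\alpha^2=J$.

Section 2 defines the estimator and Section 3 states the main results. Section 4 gives the supplement for correctly specified models. The proofs are in Section 5.

**2. The profiling procedure.** Choose a finite-dimensional subspace $\mathbb L_n$ of $C^1([0,T];\mathbb R^k)$ and a smoothing parameter $\lambda_n>0$. For each $\alpha$, let

$$\hat{\mathbf u}_\alpha\ \text{ minimize }\ \ell_n(\mathbf u)+\lambda_n\rho_\alpha(\mathbf u)^2\ \text{ over the $\alpha$-admissible }\mathbf u\in\mathbb L_n. \tag{2.1}$$

The profiling estimator $\hat\alpha_n$ minimizes $\hat L_n(\alpha)=\ell_n(\hat{\mathbf u}_\alpha)$ over $\mathcal A$. The exact estimator $\mathring\alpha_n$ minimizes $L_n$. As in [12], we take for granted that these minimizers exist and that the estimators are measurable. No regularity of $\alpha\mapsto\hat{\mathbf u}_\alpha$ is needed.

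For a compact set $K\subset\mathcal A$, the approximation error is

$$r_n=r_n(K)=\sup_{\alpha\in K}\ \inf_{\mathbf w}\ \max\{\|\mathbf w-\mathbf u_\alpha\|_\infty,\ \|\dot{\mathbf w}-\dot{\mathbf u}_\alpha\|_\infty\}, \tag{2.2}$$

where $\mathbf w$ ranges over the $\alpha$-admissible elements of $\mathbb L_n$. This is the $r_n$ of [12] up to a factor of at most $\sqrt2$. The infimum is attained whenever it is finite, because $\mathbb L_n$ is finite-dimensional.

Conditions on $r_n$ are understood to hold for every compact $K$. Both $\lambda_n$ and $\mathbb L_n$ may depend on the data, in which case limits are taken in probability. An estimator is *uniformly tight* if, for every $\varepsilon>0$, some compact subset of $\mathcal A$ contains it with probability at least $1-\varepsilon$ for every $n$.

**3. Consistency and the normal limit.** We work under the following conditions.

ASSUMPTION 1. The function $f$ and its partial derivatives of order at most two in $(u,\theta)$ are continuous on $\mathbb R^k\times[0,T]\times\Theta$. For each $\alpha\in\mathcal A$, (1.1) has a solution on $[0,T]$.

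By the theorem on smooth dependence (Hartman [7], Chapter V, Theorem 4.1), the solution is then unique, and $\mathbf u_\alpha(t)$ and its first two derivatives in $\alpha$ exist and are continuous on $\mathcal A\times[0,T]$.

ASSUMPTION 2. The function $L$ has a unique minimizer $\alpha_0$ in $\mathcal A$.

ASSUMPTION 3. The loss $g(y,u)$ is nonnegative, measurable in $y$ and $C^1$ in $u$. For every $R$, $E\sup_{|u|\le R}(g+|g'|)(Y_1,u)<\infty$.

ASSUMPTION 4. The loss is $C^2$ in $u$, and $E\sup_{|u|\le R}|g''(Y_1,u)|<\infty$ for every $R$. Moreover, $E|g'(Y_1,\mathbf u_{\alpha_0}(T_1))|^2<\infty$.

REMARK 1. The hypotheses of Theorem 3.3 in [12] imply all four assumptions. Our first two are contained in their Assumptions 2 and 3. For the other two, let $\phi$ be $g$, $g'$ or $g''$, and take $R\ge\|\mathbf u_{\alpha_0}\|_\infty$. Their Assumption 6 gives a constant $c$ such that

$$\sup_{|u|\le R}|\phi(Y_1,u)|\le c\Big(1+\inf_{|u|\le R}|\phi(Y_1,u)|\Big)\le c\big(1+|\phi(Y_1,\mathbf u_{\alpha_0}(T_1))|\big).$$

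The first inequality is their growth condition for large $|Y_1|$, and it follows from continuity for bounded $|Y_1|$. The right-hand side is integrable by their Assumptions 3 and 6, and the second moment of $g'$ is assumed there directly. In the same way, their Assumptions 3 and 5 imply our Assumption 3. We do not need their density condition on $T_1$.

THEOREM 3.1. *Let Assumptions 1 and 3 hold, with $\lambda_n\to\infty$ and $r_n\to0$. Then, for every compact $K\subset\mathcal A$,*

$$\sup_{\alpha\in K}\|\hat{\mathbf u}_\alpha-\mathbf u_\alpha\|_\infty+\sup_{\alpha\in K}|\hat L_n(\alpha)-L_n(\alpha)|=O_p\Big(r_n+\frac1{\lambda_n}\Big).$$

THEOREM 3.2. *Let Assumptions 1–3 hold, with $\lambda_n\to\infty$ and $r_n\to0$. If $\hat\alpha_n$ is uniformly tight, then $\hat\alpha_n\to\alpha_0$ in probability.*

For the main theorem, put $m_\alpha=g(Y_1,\mathbf u_\alpha(T_1))$ and

$$A=E\,\nabla^2m_{\alpha_0},\qquad \Sigma=E\,\nabla m_{\alpha_0}\nabla m_{\alpha_0}^{\top},\qquad S_n=\nabla L_n(\alpha_0).$$

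By the chain rule, $-A$ is the matrix $V_{\theta_0^*}$ of [12].

THEOREM 3.3. *Let Assumptions 1–4 hold, let $A$ be nonsingular, and let $\hat\alpha_n$ be uniformly tight. If $\lambda_n/n\to\infty$ and $nr_n\to0$, then*

$$\sqrt n(\hat\alpha_n-\alpha_0)=-A^{-1}\sqrt n\,S_n+o_p(1)\ \Rightarrow\ N(0,A^{-1}\Sigma A^{-1}). \tag{3.1}$$

*If $\mathring\alpha_n$ is uniformly tight, it also satisfies (3.1), and hence $\sqrt n(\hat\alpha_n-\mathring\alpha_n)\to0$ in probability.*

REMARK 2.

(1) By Remark 1, this contains Theorem 3.3 of [12], which assumes $\lambda_n/n^2\to\infty$ and the same rate for $r_n$. Likewise, Theorem 3.2 contains their Theorem 3.2.

(2) When $g$ is a negative log-likelihood, $\mathring\alpha_n$ is the maximum likelihood estimator, and (3.1) is the efficiency assertion of [12].

(3) The only property of $\hat{\mathbf u}_\alpha$ that we use is that it does at least as well in (2.1) as a best approximation $\mathbf w$ from (2.2). The results therefore also cover the variant in [12] that solves (2.1) on a large bounded subset of $\mathbb L_n$.

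**4. The smoothing parameter in correctly specified models.** Theorem 3.3 makes no assumption on the conditional mean of the score. Suppose now that

$$E[\,g'(Y_1,\mathbf u_{\alpha_0}(T_1))\mid T_1]=0. \tag{4.1}$$

This holds in the least squares and logistic examples of [12]. It also holds for any correctly specified conditional density that can be differentiated under the integral sign.

THEOREM 4.1. *Under (4.1), the rate conditions in Theorem 3.3 can be replaced by $\lambda_n\to\infty$ and $\sqrt n\,r_n\to0$.*

REMARK 3. In this case efficiency asks no more of $\lambda_n$ than consistency does. The reason is that, near $\alpha_0$, the data pull the fitted curve away from the solution only weakly. A related finite-dimensional phenomenon, the smallness of Lagrange multipliers under correct specification, is discussed by Fukasawa [5]. Theorem 4.1 is not used in proving the results of Section 3.

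**5. Proofs.**

PROOF OF THEOREM 3.1. Let $R=1+\sup_{\alpha\in K}\|\mathbf u_\alpha\|_\infty$. Let $\kappa$ be a Lipschitz constant for $f(\cdot,t,\theta)$ on $\{|u|\le R\}$, valid for all $t\in[0,T]$ and $\alpha\in K$. Put

$$C=\sqrt T e^{\kappa T},\qquad B_n=\frac Cn\sum_{i=1}^n\ \sup_{|u|\le R}(g+|g'|)(Y_i,u).$$

Assumption 3 gives $B_n=O_p(1)$.

LEMMA 1. *Let $\alpha\in K$, let $\mathbf u$ be $\alpha$-admissible, and write $\rho=\rho_\alpha(\mathbf u)$.*

(a) *If $C\rho<1$, then $\|\mathbf u-\mathbf u_\alpha\|_\infty\le C\rho$ and $|\ell_n(\mathbf u)-L_n(\alpha)|\le B_n\rho$.*

(b) *Whatever the value of $\rho$, $\ell_n(\mathbf u)\ge L_n(\alpha)-B_n\rho$.*

PROOF. Let $\mathbf e=\mathbf u-\mathbf u_\alpha$, so that $\mathbf e(0)=0$. Up to the first time at which $|\mathbf e|=1$, both curves lie in $\{|u|\le R\}$. Integrating $\dot{\mathbf e}$ and applying the Cauchy–Schwarz inequality to the residual gives, up to that time,

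$$|\mathbf e(t)|\le\sqrt T\rho+\kappa\int_0^t|\mathbf e(v)|\,dv.$$

Hence $|\mathbf e(t)|\le C\rho$ by Gronwall's inequality. If $C\rho<1$, then $|\mathbf e|$ never reaches $1$, and the bound holds on all of $[0,T]$. The mean value theorem, applied to each $g(Y_i,\cdot)$, completes (a). If $C\rho\ge1$, then $L_n(\alpha)\le B_n/C\le B_n\rho$, and (b) holds because $\ell_n\ge0$. $\square$

Put $C'=\sqrt T(1+\kappa)$ and $\varepsilon_n=C'r_n+B_n/\lambda_n$. We work on the event $\{r_n\le1,\ C\varepsilon_n<1\}$, whose probability tends to one. Given $\alpha\in K$, let $\mathbf w$ attain the infimum in (2.2), and write $s=\rho_\alpha(\mathbf w)$ and $\hat\rho=\rho_\alpha(\hat{\mathbf u}_\alpha)$. Since $\mathbf u_\alpha$ has zero residual, $s\le C'r_n$, and so $Cs<1$.

Apply (2.1), then part (a) to $\mathbf w$ and part (b) to $\hat{\mathbf u}_\alpha$:

$$\lambda_n(\hat\rho^2-s^2)\ \le\ \ell_n(\mathbf w)-\ell_n(\hat{\mathbf u}_\alpha)\ \le\ B_n(s+\hat\rho). \tag{5.1}$$

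Cancelling $s+\hat\rho$ gives $\hat\rho\le s+B_n/\lambda_n\le\varepsilon_n$; this is trivial if $s+\hat\rho=0$. Part (a) therefore applies to $\hat{\mathbf u}_\alpha$ as well. For all $\alpha\in K$ it gives

$$\|\hat{\mathbf u}_\alpha-\mathbf u_\alpha\|_\infty\le C\varepsilon_n,\qquad|\hat L_n(\alpha)-L_n(\alpha)|\le B_n\varepsilon_n.\qquad\square$$

PROOF OF THEOREM 3.2. We need the classical uniform law of large numbers (Jennrich [8]), whose proof we recall.

LEMMA 2. *Let $\phi_1,\phi_2,\ldots$ be i.i.d. random continuous functions from a compact set $K\subset\mathcal A$ to a Euclidean space, with $E\sup_K|\phi_1|<\infty$. Then $E\phi_1$ is continuous, and $n^{-1}\sum_{i\le n}\phi_i\to E\phi_1$ uniformly on $K$, almost surely.*

PROOF. Let $\omega_i(\delta)$ be the modulus of continuity of $\phi_i$. By dominated convergence, $E\omega_1(\delta)\to0$ as $\delta\to0$, so $E\phi_1$ is continuous. Apply the strong law to the $\omega_i(\delta)$ and to the values of the $\phi_i$ on a finite $\delta$-net of $K$. The upper limit of the uniform error is then at most $2E\omega_1(\delta)$. Let $\delta\to0$ along a sequence. $\square$

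Fix $\delta>0$ and a compact $K\ni\alpha_0$. By Lemma 2 and Theorem 3.1, $L$ is continuous on $K$ and $\Delta_n=\sup_K|\hat L_n-L|=o_p(1)$. When $\hat\alpha_n\in K$, the inequality $\hat L_n(\hat\alpha_n)\le\hat L_n(\alpha_0)$ gives

$$L(\hat\alpha_n)-L(\alpha_0)\le2\Delta_n.$$

By Assumption 2, $L-L(\alpha_0)$ is bounded away from zero on the compact set $\{\alpha\in K:|\alpha-\alpha_0|\ge\delta\}$. Thus

$$\limsup_n P(|\hat\alpha_n-\alpha_0|\ge\delta)\le\sup_nP(\hat\alpha_n\notin K),$$

and tightness makes the right-hand side as small as we please. $\square$

PROOF OF THEOREM 3.3. Let $K\subset\mathcal A$ be a closed ball centered at $\alpha_0$. By the chain rule and Assumptions 1, 3 and 4, $\nabla m_\alpha$ and $\nabla^2m_\alpha$ are continuous in $\alpha$ and have integrable suprema over $K$, and $\nabla m_{\alpha_0}$ is square integrable. In particular $E\nabla m_{\alpha_0}=\nabla L(\alpha_0)=0$, so $\sqrt nS_n\Rightarrow N(0,\Sigma)$.

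By Lemma 2, $\nabla^2L_n$ converges uniformly on $K$ to the continuous function $E\nabla^2m_\alpha$. By Theorem 3.2, $\hat\alpha_n\to\alpha_0$ in probability. Hence there is a constant $b>0$ such that, with probability tending to one, the operator norm of $\nabla^2L_n$ is at most $b$ on $K$ and

$$Z_n:=\nabla L_n(\hat\alpha_n)=S_n+A_n(\hat\alpha_n-\alpha_0). \tag{5.2}$$

Here $A_n$ is the average of $\nabla^2L_n$ over the segment from $\alpha_0$ to $\hat\alpha_n$, so $A_n\to A$ in probability. It remains to show that $Z_n=o_p(n^{-1/2})$.

Take one gradient step, to $\beta_n=\hat\alpha_n-Z_n/b$. Since (5.2) gives $Z_n=o_p(1)$, both $\hat\alpha_n$ and $\beta_n$ lie in $K$ with probability tending to one. Taylor's formula then gives $L_n(\beta_n)\le L_n(\hat\alpha_n)-|Z_n|^2/(2b)$. On the other hand, $\hat L_n(\hat\alpha_n)\le\hat L_n(\beta_n)$. Therefore

$$\frac{|Z_n|^2}{2b}\le|\hat L_n(\hat\alpha_n)-L_n(\hat\alpha_n)|+|\hat L_n(\beta_n)-L_n(\beta_n)|. \tag{5.3}$$

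By Theorem 3.1, the right-hand side is $O_p(r_n+1/\lambda_n)=o_p(1/n)$. Solving (5.2) for $\hat\alpha_n-\alpha_0$ yields (3.1).

For $\mathring\alpha_n$, repeat this proof and that of Theorem 3.2 with $L_n$ in place of $\hat L_n$. $\square$

PROOF OF THEOREM 4.1. Keep the ball $K$ and the notation above, and put $a(\alpha)=n^{-1/2}+|\alpha-\alpha_0|$. The derivation of (5.2) and (5.3) used only $\lambda_n\to\infty$ and $r_n\to0$. We shall bound the right-hand side of (5.3) by sharpening Lemma 1(a).

Let $\xi_i=g'(Y_i,\mathbf u_{\alpha_0}(T_i))$ and $W_n(t)=n^{-1}\sum_i\xi_i\mathbf 1\{t<T_i\}$. By (4.1) the summands have mean zero, so $E\|W_n\|_2^2\le TE|\xi_1|^2/n$. In the setting of Lemma 1(a), we have $\mathbf e(0)=0$ and $\|\dot{\mathbf e}\|_2\le(1+\kappa\sqrt TC)\rho$. Thus

$$\Big|\frac1n\sum_i\xi_i^\top\mathbf e(T_i)\Big|=\Big|\int_0^TW_n^\top\dot{\mathbf e}\,dt\Big|\le(1+\kappa\sqrt TC)\|W_n\|_2\,\rho.$$

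On the segment from $\mathbf u_\alpha(T_i)$ to $\mathbf u(T_i)$, the gradient $g'(Y_i,\cdot)$ differs from $\xi_i$ by at most

$$\sup_{|u|\le R}|g''(Y_i,u)|\,\big(\|\mathbf u_\alpha-\mathbf u_{\alpha_0}\|_\infty+C\rho\big).$$

Also, $\alpha\mapsto\mathbf u_\alpha$ is Lipschitz on $K$ in the uniform norm. The mean value theorem now gives, whenever $C\rho<1$,

$$|\ell_n(\mathbf u)-L_n(\alpha)|\le D_n\,(a(\alpha)+\rho)\,\rho, \tag{5.4}$$

where $D_n=O_p(1)$ depends on neither $\alpha$ nor $\mathbf u$.

On the event used in the proof of Theorem 3.1, (5.4) applies to both $\mathbf w$ and $\hat{\mathbf u}_\alpha$. So (5.1) holds with $D_n(a(\alpha)+s+\hat\rho)$ in place of $B_n$. Cancel $s+\hat\rho$ again. When $D_n/\lambda_n\le1/2$, which happens with probability tending to one, we obtain

$$\hat\rho\le3s+\frac{2D_n}{\lambda_n}a(\alpha)\le\Big(3C'\sqrt n\,r_n+\frac{2D_n}{\lambda_n}\Big)a(\alpha).$$

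The factor in parentheses is $o_p(1)$. By (5.4), $|\hat L_n(\alpha)-L_n(\alpha)|\le o_p(1)\,a(\alpha)^2$ uniformly on $K$.

Finally, (5.2) shows that $a(\hat\alpha_n)$ and $a(\beta_n)$ are both at most $O_p(1)(n^{-1/2}+|Z_n|)$. Hence (5.3) gives $|Z_n|\le o_p(1)(n^{-1/2}+|Z_n|)$. It follows that $Z_n=o_p(n^{-1/2})$, and (5.2) yields (3.1). $\square$
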